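\documentclass{amsart}
\usepackage{amssymb}
\title{Null-Torsion Curves in Nearly K\"ahler $\mathbf{CP}^3$ by the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\subjclass[2020]{Primary 53C38; Secondary 53C28}
\keywords{Nearly K\"ahler, pseudoholomorphic curves, contact curves}

\begin{abstract}
Xu showed that null-torsion pseudoholomorphic curves in the nearly K\"ahler
$\mathbf{CP}^3$ correspond bijectively to nonconstant holomorphic contact
curves in the K\"ahler $\mathbb{CP}^3$. We give a short proof, valid on every
Riemann surface and at branch points, that needs only the product rule and the
order of a zero of a holomorphic function. One formula gives both the
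correspondence and its inverse. We also reprove Xu's theorems on rational
curves and on embeddings, adding a general position argument to the latter.
\end{abstract}
\maketitle

\section{Introduction}
A nearly K\"ahler manifold is an almost Hermitian manifold on which $\nabla J$
is skew-symmetric. Even when $J$ is not integrable, some of its
pseudoholomorphic curves may come from complex geometry. Bryant found this for
the null-torsion curves in $S^6$ \cite{Bryant2}. Xu \cite{Xu} introduced
null-torsion curves in the nearly K\"ahler $\mathbf{CP}^3$. His main theorem
matches them with the holomorphic contact curves in the K\"ahler
$\mathbb{CP}^3$, which Bryant had described in \cite{Bryant1}. Xu works with
the structure equations of $Sp(2)$, puts holomorphic structures on bundles over
the curve, and passes through a flag manifold. In \cite{Xu}, one of the two
compositions is checked and the other is omitted. Aslan
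\cite[Section 3.2]{Aslan} gave a second proof. He recognizes the two curves as
the two twistor lifts of one branched minimal surface in $S^4$, and then uses
the Eells--Salamon theorem \cite{ES} and the root space splitting of the
tangent bundle of the flag manifold.

Here we prove the correspondence without structure equations, holomorphic
vector bundles, the flag manifold or minimal surfaces. The two curves are lines
in $\mathbf{C}^4$ that are orthogonal for a Hermitian form and for a symplectic
form. Differentiating these two relations turns the equations for either curve
into the equations for the other, with one equation left over. That equation
holds automatically, because the derivative of a holomorphic function is
holomorphic. Branch points need attention only on the holomorphic side, where
we divide by a power of the coordinate. The whole argument consists of
Lemma~\ref{swap} and Theorem~\ref{main}, and it quotes no earlier result. The
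remaining pages treat Xu's other two theorems, on rational curves and on
embeddings.

The theorems are Xu's, and what we offer is the proofs. The identities
\eqref{leibniz} express the skew-Hermitian symmetry of his connection matrix,
and the symmetric role of the two curves is the point of Aslan's
interpretation. Moving a derivative across an orthogonality relation is a
standard device for harmonic maps into projective space, and formula
\eqref{star} is the Gauss transform of that theory \cite{EW} followed by the
quaternionic structure. Related descriptions of contact curves through their
osculating curves are due to Bolton and Woodward \cite{BW}. The use of a
holomorphic differential for spheres goes back to Hopf and to Calabi
\cite{Calabi}; for $S^4$ see \cite{Bryant1}.

\section{Quaternionic Lines, Projective Spaces and the Contact System}
This section fixes notation and writes the two kinds of curves in homogeneous
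coordinates. On $\mathbf{C}^4$ put
\begin{gather*}
\jj v=(-\bar v_2,\bar v_1,-\bar v_4,\bar v_3),\qquad
h(u,v)=\sum_k\bar u_kv_k,\\
\sigma(u,v)=h(\jj u,v)=u_1v_2-u_2v_1+u_3v_4-u_4v_3.
\end{gather*}
The map $\jj$ is an antilinear isometry with $\jj^2=-1$. It is right
multiplication by the quaternion $j$ when $v$ is identified with
$(v_1+jv_2,v_3+jv_4)\in\mathbf{H}^2$. Orthogonality refers to $h$ unless
$\sigma$ is named. The quaternionic line through $v\neq0$ is
$E(v)=\spn(v,\jj v)$, and $[v]\mapsto E(v)$ is the twistor fibration.

We call two complex lines $[x]$ and $[y]$ \emph{opposite} if
\begin{equation}\label{opposite}
h(x,y)=0,\qquad\sigma(x,y)=0.
\end{equation}
This relation is symmetric and says that $y\perp E(x)$. If $x$ and $y$ are also
unit vectors, then $x,\jj x,y,\jj y$ is an orthonormal basis, so every
$v\in\mathbf{C}^4$ satisfies
\begin{equation}\label{basis}
v=h(x,v)\,x+\sigma(x,v)\,\jj x+h(y,v)\,y+\sigma(y,v)\,\jj y.
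\end{equation}

The tangent space $\operatorname{Hom}([x],x^\perp)$ of projective space at
$[x]$ is the sum of a vertical and a horizontal part,
\[
\mathcal{V}=\operatorname{Hom}([x],[\jj x]),\qquad
\mathcal{H}=\operatorname{Hom}([x],E(x)^\perp).
\]
We write $\mathbb{CP}^3$ for projective space with its usual complex structure.
Changing the sign of that structure on $\mathcal{V}$ gives the almost complex
structure of the nearly K\"ahler $\mathbf{CP}^3$.

Throughout, $M$ is a connected Riemann surface, compact or not, $z$ is a local
holomorphic coordinate, and maps are smooth. For maps $X,Y$ from $M$ to
projective space, $x,y$ denote nowhere zero local lifts to $\mathbf{C}^4$.
Since $\jj$ and the first argument of $h$ are antilinear,
\[
(\jj u)_z=\jj(u_{\bar z}),\qquad h(u,v)_z=h(u_{\bar z},v)+h(u,v_z).
\]

The horizontal part of $dX$ is represented by $dx$ modulo $E(x)$, and the
vertical part by $\sigma(x,dx)$. Hence a nonconstant map
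$X:M\to\mathbf{CP}^3$ is a \emph{pseudoholomorphic curve} exactly when
\begin{equation}\label{pseudo}
x_{\bar z}\in E(x),\qquad\sigma(x,x_z)=0.
\end{equation}
It is \emph{vertical} if the horizontal part of $dX$ vanishes identically, and
\emph{horizontal} if the vertical part does. On $\mathbb{CP}^3$ the annihilator
of $\mathcal{H}$ is Bryant's holomorphic contact system, written $\mathbb{V}^*$
in \cite{Xu}. A \emph{contact curve} is a nonconstant holomorphic integral of
this system, that is, a nonconstant holomorphic map $Y:M\to\mathbb{CP}^3$ with
$\sigma(y,dy)=0$. None of these conditions depends on the lifts.

We record one standard fact, due to Koszul and Malgrange \cite{KM}. It plays no
part in the proof of the correspondence.

\begin{lemma}\label{KM}
Let $A$ be a smooth complex $n\times n$ matrix function near $0\in\mathbf{C}$.
Then $B_{\bar z}=AB$ has a smooth invertible solution near $0$.
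\end{lemma}

If $u_{\bar z}=Au$, then $B^{-1}u$ is holomorphic. So either $u$ vanishes near
$0$, or $u=z^ku_0$ with $u_0$ smooth and $u_0(0)\neq0$.

\section{Null-Torsion Curves in $\mathbf{CP}^3$}
Let $X$ be a nonvertical pseudoholomorphic curve. A line subbundle
$L\subset X^*\mathcal{H}$ amounts to a map $Y$ opposite to $X$, through
$L=\operatorname{Hom}(X,\jj Y)$ and $L^\perp=\operatorname{Hom}(X,Y)$. It
contains the horizontal part of $dX$ exactly when
\[
h(y,dx)=0.
\]
In that case we call $Y$ a \emph{normal} of $X$. The torsion is the second
fundamental form of $L$ in $X^*\mathcal{H}$. For a unit lift it is represented
by $h(y,d(\jj y))=-\overline{\sigma(y,dy)}$. Accordingly, a \emph{null-torsion
curve} is a nonvertical pseudoholomorphic curve that has a normal with
$\sigma(y,dy)=0$.

\begin{remark}
These are the notions of \cite{Xu}. With unit lifts $(x,y)$ as the frame
$(e_1,e_2)$, the forms used there are
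\begin{gather*}
\omega_1=\sqrt2\,h(y,dx),\qquad\omega_2=\sqrt2\,\sigma(y,dx),\\
\overline{\omega_3}=\sigma(x,dx),\qquad
\kappa_{2\bar1}=-\overline{\kappa_{1\bar2}}=\sigma(y,dy).
\end{gather*}
Xu adapts frames by $\omega_1=0$, defines null torsion by $\kappa_{1\bar2}=0$,
and assigns to $X$ the curve $[e_2]$, which is our normal.
\end{remark}

\begin{lemma}\label{swap}
Let $X$ and $Y$ be opposite maps on $M$ with $\sigma(y,dy)=0$. The following
are equivalent:
\begin{enumerate}
\item[(a)] $X$ is a nonvertical pseudoholomorphic curve and $h(y,dx)=0$;
\item[(b)] $Y$ is a nonconstant holomorphic curve and $h(x,dy)=0$.
\end{enumerate}
When they hold, the horizontal part of $dX$ has the same zeros as $dY$, and
these are isolated.
\end{lemma}

\begin{proof}
Differentiating \eqref{opposite} gives
\begin{equation}\label{leibniz}
h(x,dy)=-\overline{h(y,dx)},\qquad\sigma(x,dy)=\sigma(y,dx).
\end{equation}
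By the first identity, the conditions on $h$ in (a) and (b) agree, so we may
assume both. Take unit lifts and let $\omega$ be the common value in the second
identity. By \eqref{basis},
\begin{equation}\label{frenet}
dx\equiv\omega\,\jj y\pmod{x,\ \jj x},\qquad
dy\equiv\omega\,\jj x\pmod{y}.
\end{equation}
Thus the one form $\omega$ represents both the horizontal part of $dX$ and the
whole of $dY$. They have the same zeros, and one is complex linear if and only
if the other is. This proves that (a) implies (b), and that (b) implies all of
(a) except the equation $\sigma(x,x_z)=0$.

For that equation assume (b), and now take $y$ holomorphic. Then $y_z$ is
holomorphic too, so applying $\partial_z$ to $h(y,x)=h(y_z,x)=0$ gives
$x_z\perp y,y_z$. Away from the isolated zeros of $dY$ we have
$\jj x\in\spn(y,y_z)$ by \eqref{frenet}. Hence
$\sigma(x,x_z)=h(\jj x,x_z)=0$ there, and everywhere by continuity.
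\end{proof}

\begin{theorem}[{Xu \cite[Theorem 3.6]{Xu}}]\label{main}
A null-torsion curve $X:M\to\mathbf{CP}^3$ has only one normal $Y$, and
$X\mapsto Y$ is a bijection from the null-torsion curves $M\to\mathbf{CP}^3$
onto the contact curves $M\to\mathbb{CP}^3$.
\end{theorem}

\begin{proof}
Let $Y$ be a normal of $X$ with $\sigma(y,dy)=0$. By Lemma~\ref{swap}, $Y$ is a
contact curve, and $x,\jj x,x_z$ are independent off a discrete set. Every
normal is orthogonal to these three vectors, so it equals $Y$.

Now let $Y$ be any contact curve. By Lemma~\ref{swap}, its preimages are
precisely the smooth maps $X$ with
\begin{equation}\label{linear}
x\perp y,\ \jj y,\ y_z,
\end{equation}
where $y$ is a holomorphic lift. We must show that there is exactly one. Center
$z$ at any point of $M$, take $y$ with one component identically $1$, and write
$y_z=z^kw$ with $w$ holomorphic and $w(0)\neq0$. That component of $w$ is zero,
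so $y$ and $w$ are independent near $0$. Both are orthogonal to $\jj y$, since
$\sigma(y,y)=\sigma(y,w)=0$. Therefore $\{y,\jj y,w\}^\perp$ is a smoothly
varying line near $0$. It solves \eqref{linear}, and it is the only solution
for $z\neq0$, hence the only continuous solution. Being unique, the local
solutions agree on overlaps and define $X$ on $M$.
\end{proof}

\begin{remark}
By \eqref{frenet} and \eqref{pseudo}, off the zeros of $dY$ the bijection and
its inverse have the same formula:
\begin{equation}\label{star}
Y=\bigl[\jj\bigl(|x|^2x_z-h(x,x_z)\,x\bigr)\bigr],\qquad
X=\bigl[\jj\bigl(|y|^2y_z-h(y,y_z)\,y\bigr)\bigr].
\end{equation}
In particular, $\jj X$ is the point orthogonal to $Y$ on the tangent line
of $Y$.
\end{remark}

The correspondence is now proved. For rational curves we need to know that a
normal exists whether or not the torsion vanishes. Let $X$ be any
pseudoholomorphic curve and $x$ a unit lift. By \eqref{pseudo} we can write
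\begin{equation}\label{ac}
x_z=ax+\xi,\qquad x_{\bar z}=-\bar ax+c\,\jj x,\qquad\xi\perp E(x).
\end{equation}

\begin{lemma}\label{normal}
We have
\begin{equation}\label{dbar}
\xi_{\bar z}=-\bar a\xi-|\xi|^2x,\qquad c_z=2ac.
\end{equation}
If $X$ is not vertical, the zeros of $\xi$ are isolated and $X$ has exactly one
normal, equal to $[\jj\xi]$ where $\xi\neq0$.
\end{lemma}

\begin{proof}
Differentiating $h(x,\xi)=\sigma(x,\xi)=0$ gives
$h(x,\xi_{\bar z})=-|\xi|^2$ and $\sigma(x,\xi_{\bar z})=0$. By \eqref{ac}, the
equation $x_{z\bar z}=x_{\bar zz}$ reads
\[
\xi_{\bar z}+ac\,\jj x\equiv-\bar a\xi+(c_z-ac)\,\jj x\pmod{x}.
\]
Together these give \eqref{dbar}. The first equation there is
$\xi_{\bar z}=A\xi$ with $Av=-\bar av-h(\xi,v)x$. By Lemma~\ref{KM}, the set of
points near which $\xi$ vanishes is open and closed. If $X$ is not vertical,
this set is empty, so about each point $\xi=z^k\xi_0$ with $\xi_0(0)\neq0$.
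Then $[\jj\xi_0]$ is a local normal. It is the only one, since a normal is
orthogonal to $x,\jj x,\xi$. Hence the local normals patch together.
\end{proof}

\begin{theorem}[{Xu \cite[Theorem 3.4]{Xu}}]
A pseudoholomorphic curve $X:\mathbf{CP}^1\to\mathbf{CP}^3$ that is neither
vertical nor horizontal has null torsion.
\end{theorem}

\begin{proof}
Put $t=\sigma(\xi,\xi_z)$. Where $\xi\neq0$, the lift $y=\jj\xi$ of the normal
satisfies $\sigma(y,dy)=\overline{\sigma(\xi,d\xi)}=\overline{t\,dz}$ by
\eqref{dbar}. So we must show that $t=0$.

We have $\sigma(x,\xi_z)=-\sigma(x_z,\xi)=0$, and \eqref{dbar} gives
$\xi_{z\bar z}\equiv-\bar a\xi_z$ modulo $x$ and $\xi$. Therefore
\[
t_{\bar z}=\sigma(\xi_{\bar z},\xi_z)+\sigma(\xi,\xi_{z\bar z})=-2\bar at,
\qquad(\bar c)_{\bar z}=2\bar a\bar c,
\]
and $\bar ct$ is holomorphic. Replacing $x$ by $\lambda x$ with $|\lambda|=1$
multiplies both $c$ and $t$ by $\lambda^2$. Moreover, $\bar c\,dz$ and
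$t\,dz^3$ do not depend on the coordinate. So $\bar ct\,dz^4$ is a global
holomorphic quartic differential, and on $\mathbf{CP}^1$ it vanishes. Since $X$
is not horizontal, $\bar c$ is not identically zero, and by Lemma~\ref{KM} its
zeros are isolated. Hence $t=0$.
\end{proof}

We turn to embeddings. Bryant \cite[Theorem G]{Bryant1} proved that every
compact Riemann surface has a holomorphic embedding in $\mathbb{CP}^3$ as a
contact curve. Xu deduces the next theorem from this. The correspondence need
not preserve injectivity (Remark~\ref{quartic}), so we first move Bryant's
curve by the group $G=Sp(4,\mathbf{C})$ of linear maps preserving $\sigma$.

\begin{theorem}[{Xu \cite[Theorem 3.7]{Xu}}]
Every compact Riemann surface $M$ embeds in $\mathbf{CP}^3$ as a null-torsion
curve.
\end{theorem}

\begin{proof}
Let $Y:M\to\mathbb{CP}^3$ be an embedded contact curve, $y$ a holomorphic lift,
and $W=\spn(y,y')$, where primes denote $\partial_z$. For $g\in G$, let $X_g$
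be the null-torsion curve corresponding to the contact curve $gY$. It is an
immersion by Lemma~\ref{swap}, so it suffices to make it injective. By
\eqref{star}, $\jj X_g$ is the orthogonal complement of $gY$ in $gW$. If $W$ is
constant, then $X_g(p)$ determines $Y(p)$ and we are done. Assume that $W$ is
not constant.

We claim that the analytic set $Z=\{(p,q):W(p)\cap W(q)\neq0\}$ is not all of
$M\times M$. Otherwise $(y\wedge y')(p)\wedge(y\wedge y')(q)$ vanishes
identically. Differentiating twice in each variable and setting $p=q$ gives
$y\wedge y'\wedge y''\wedge y'''=0$. The contact condition gives
$\sigma(y,y')=\sigma(y,y'')=0$ and $\sigma(y,y''')=-\sigma(y',y'')$. So the
Pfaffian of $\sigma$ on these four dependent vectors is $-\sigma(y',y'')^2$,
and it must vanish. Thus $y''$ lies in the $\sigma$-orthogonal complement of
$W$, which is $W$ itself. Then $W$ is constant, a contradiction. It follows
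that $Z$ is a countable union of submanifolds of real dimension at most $2$.

The group $G$ acts transitively on
$\Omega=\{([u],[v]):\sigma(u,v)\neq0\}$, which has real dimension $12$. The
pairs of distinct points in a common twistor fiber form a submanifold
$F\subset\Omega$ of dimension $8$. Suppose $X_g(p)=X_g(q)=[x]$ with $p\neq q$.
Then $\jj x\in gW(p)\cap gW(q)$, and $gY(p)$, $gY(q)$ are distinct lines in the
quaternionic line $E(x)^\perp$. So $(p,q)\in Z$ and $(gY(p),gY(q))\in F$.

Let $S$ be the open part of one of the submanifolds making up $Z$ on which
$(Y(p),Y(q))\in\Omega$. By transitivity, the map $G\times S\to\Omega$,
$(g,p,q)\mapsto(gY(p),gY(q))$, is a submersion. The preimage of $F$ therefore
has real dimension at most $\dim G+2-4$, and its projection to $G$ has measure
zero. Hence $X_g$ is injective for almost every $g$.
\end{proof}

\begin{remark}\label{quartic}
Some choices of $g$ can fail. The lift $y=(1,-z^4/2,z,z^3)$ defines an embedded
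contact curve on $\mathbf{CP}^1$. Up to nonzero constant factors,
\begin{gather*}
\det\bigl(y(1),y'(1),y(s),y'(s)\bigr)=(s-1)^4(s^2+4s+1),\\
\sigma\bigl(y(1),y(s)\bigr)=(s-1)^3(s+1).
\end{gather*}
Take $s=\sqrt3-2$. We can choose $g$ with $(gY(1),gY(s))\in F$, and then a
nonzero $v\in gW(1)\cap gW(s)$. The vector $v$ is $\sigma$-orthogonal to
$gy(1)$ and $gy(s)$. These span a quaternionic line, so $v$ is also
$h$-orthogonal to them. Hence $X_g(1)=[\jj v]=X_g(s)$, although $gY$ is an
embedding.
\end{remark}

\end{document}
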